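\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\adj}{adj}
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medskip}
\def\proof{\noindent{\it Proof.}\hskip 4pt}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large\bf Stable Equivalence Classes of Determinantal Formulas\\
for Schur Functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}\noindent{\bf Abstract.}
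By computing divisor classes on the hypersurface defined by a skew Schur
function, we study all square matrices over symmetric functions that have
this function as determinant. For a connected shape, we show that the
Jacobi-Trudi matrix, its transpose and the $1\times1$ matrix exhaust them
up to stable equivalence if and only if the diagonals with at least two
boxes are consecutive. For such shapes, which include all straight shapes,
this extends the theorem of Chen and Yang from Giambelli type matrices to
arbitrary matrices. For Macdonald's ninth variation we determine the
classes for every connected shape. We also deduce that the Jacobi-Trudi
matrix of a partition is stably equivalent to the untransposed dual
Jacobi-Trudi matrix exactly for hooks, rectangles and staircases.

\section{Introduction}

Two matrices $M$ and $M'$ over a commutative ring are \emph{stably
equivalent}, written $M\sim M'$, if they are joined by a finite sequence of
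moves of the following kinds:
\begin{itemize}
\item[(i)] multiplying on the left or on the right by an invertible matrix;
\item[(ii)] passing from $M$ to the block sum $(1)\oplus M$, or back.
\end{itemize}
A \emph{determinantal representation} of a ring element $s$ is a square
matrix, of any order, whose determinant is a unit times $s$. The moves
preserve this property, so one may ask for the stable equivalence classes of
determinantal representations of $s$.

We consider this question for a skew Schur function $s_{\lambda/\mu}$ in the
ring $\Lambda=\Z[h_1,h_2,\ldots]$ of symmetric functions, with notation as
in \cite{Mac}. The two classical representations are the Jacobi-Trudi matrix
and its dual,
\begin{equation}\label{JD}
J_{\lambda/\mu}=\left(h_{\lambda_i-\mu_j-i+j}\right)_{i,j=1}^{\ell(\lambda)},
\qquad
D_{\lambda/\mu}=\left(e_{\lambda'_i-\mu'_j-i+j}\right)_{i,j=1}^{\ell(\lambda')}.
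\end{equation}
Kuperberg \cite[Question 15]{Kup} asked whether they are stably equivalent
over $\Lambda$. Chen and Yang \cite{CY} proved that the Giambelli type
matrices of Hamel and Goulden \cite{HG}, one for each outside decomposition
of a connected shape, all lie in a single class, and that
$J_{\lambda/\mu}\sim D_{\lambda/\mu}^{\top}$. (The transpose appears in the
published version of \cite{CY}, but not in the statement of the arXiv
version.) Their theorem was applied to Smith normal forms by Gao, Xie and
Yang \cite{GXY}, and the Hamel-Goulden formula has since been generalized
in several directions; see Kim and Yoo \cite{KY} and the references there.
All of these results concern matrices of a prescribed combinatorial form.

Here we make no assumption on the order or on the entries of the matrix.
Let $\lambda/\mu$ be connected, and let $k$ be the number of maximal runs of
consecutive diagonals having at least two boxes each. Thus $k$ counts the
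components left when the outer rim is removed, and $k\le1$ for every straight
shape. Our main result, Theorem \ref{main}, states that
\begin{quote}
\emph{every determinantal representation of $s_{\lambda/\mu}$ over $\Lambda$
is stably equivalent to $(s_{\lambda/\mu})$, $J_{\lambda/\mu}$ or
$J_{\lambda/\mu}^{\top}$ if and only if $k\le1$.}
\end{quote}
For arbitrary $k$, Theorem \ref{ninth} gives exactly $2^{k+1}-1$ classes,
with explicit representatives. It holds for every connected shape in
Macdonald's ninth variation, and over $\Lambda$ when certain degrees are
distinct. For straight shapes, Theorem \ref{straight} gives one class for
hooks, two for the other rectangles and staircases, and three in all
remaining cases. In the last case $J_\lambda\not\sim D_\lambda$, so the
transpose in the answer to Kuperberg's question cannot be omitted.

We use the correspondence between determinantal representations and maximal
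Cohen-Macaulay modules \cite{Eis80}, together with an incidence variety of
the kind used in \cite{Eis88}. The closest earlier results that we know are
two computations over a field. For the determinant of a full matrix of
indeterminates there are three such modules of rank one
\cite[Example 9.27(d)]{BV}; see \cite{She} for a recent application to
determinantal representations. For Hankel determinants, which correspond to
rectangular shapes, the class group and these modules were found by Conca,
Mostafazadehfard, Singh and Varbaro \cite{CMSV}. Our admissible matrices are
a variant of the reduced general Schur matrices of Anzis et al.\ \cite{An}.
Those authors found that hooks, rectangles and staircases are the shapes
whose Schur function vanishes with probability $1/q$ under a random
homomorphism to $\mathbb F_q$. We meet the same list, but do not use their
theorem.

In Section 2 we reduce the Jacobi-Trudi matrix to an admissible matrix and
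describe its blocks. In Section 3 we classify the determinantal
representations when there is at most one block. Section 4 contains the main
theorem and the classification for several blocks. Section 5 compares the
Jacobi-Trudi matrix of a straight shape with its dual.

\section{Admissible matrices}

For an $m\times m$ matrix $M$ over a ring $S$, let $\coker M$ be the quotient
of $S^m$ by the span of the columns. The following fact goes back to Fitting
\cite{Fit}.

\begin{lemm}\label{fitting}
Two square matrices with nonzero determinants over a domain are stably
equivalent if and only if their cokernels are isomorphic.
\end{lemm}

\proof The moves preserve the cokernel. Conversely, let $\rho\colon F\to L$
and $\rho'\colon F'\to L$ be the surjections from free modules whose kernels
are the images of $M$ and $M'$. Choose $\sigma\colon F'\to F$ with
$\rho\sigma=\rho'$. The automorphism $(f,f')\mapsto(f+\sigma f',f')$ of
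$F\oplus F'$ carries $\ker(\rho+\rho')$ onto the image of $M\oplus I$.
Likewise, some automorphism carries it onto the image of $I\oplus M'$. Hence,
for some invertible $U$, the injective matrices $U(M\oplus I)$ and
$I\oplus M'$ have the same image. They therefore differ by an invertible
right factor. \qed

Let $\lambda/\mu$ be nonempty. Label row $i$ of $J_{\lambda/\mu}$ by
$\lambda_i-i$ and column $j$ by $\mu_j-j$, and let $C$ be the set of labels
common to rows and columns. Let $b_1>\cdots>b_r$ be the other row labels and
$a_1>\cdots>a_r$ the other column labels. The submatrix with rows and columns
in $C$ is unitriangular. Hence $J_{\lambda/\mu}$ is stably equivalent to the
Schur complement $G_{\lambda/\mu}=(g_{ij})_{i,j=1}^r$ of this submatrix,
where
\begin{equation}\label{entry}
g_{ij}=h_{b_i-a_j}+\sum_{m\ge1}(-1)^m\sum
h_{b_i-c_m}h_{c_m-c_{m-1}}\cdots h_{c_1-a_j},
\end{equation}
and the inner sum is over the chains $a_j<c_1<\cdots<c_m<b_i$ with all
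$c_l\in C$.

The number of boxes of content $c$ in $\lambda/\mu$ is
$\#\{i:b_i\ge c\}-\#\{j:a_j\ge c\}$. As this is nonnegative, we have
$b_i>a_i$, and the number equals $\#\{i:a_i<c\le b_i\}$. A skew diagram is
connected exactly when its contents form an interval, that is, when
$b_{i+1}>a_i$ for all $i<r$. The diagonal of content $c$ has at least two
boxes exactly when $a_i<c\le b_{i+1}$ for some $i$. So for a connected shape
we have $k=0$ if $r=1$, and otherwise
\begin{equation}\label{kk}
k=1+\#\{i:3\le i\le r,\ b_i<a_{i-2}\}.
\end{equation}

We now isolate the properties of $G_{\lambda/\mu}$ that we need. Let $K$ be a
field or a ring of the form $\Z[y_1,\ldots,y_m,1/f]$, and let
$S=K[x_1,\ldots,x_n]$. An $r\times r$ matrix $G=(g_{ij})$ over $S$ is
\emph{admissible} if there are integers $d_{ij}\le n$, strictly increasing
along rows and strictly decreasing down columns, such that
\begin{itemize}
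\item[(i)] $g_{ij}=0$ if $d_{ij}\le0$;
\item[(ii)] if $d_{ij}>0$, then $g_{ij}-x_{d_{ij}}$ is a polynomial without
constant term in the variables $x_l$ with $l<d_{ij}$;
\item[(iii)] $d_{11}>0$, and $d_{i+1,i}>0$ for $1\le i<r$.
\end{itemize}
The positions with $d_{ij}>0$ form the \emph{support} of $G$. A matrix with
such a support is \emph{generic} if its nonzero entries are distinct
variables. A generic matrix is admissible: number these variables in order of
increasing $j-i$, and put $d_{ij}=j-i-r$ off the support.

Suppose that $r\ge2$. Let $i_1<\cdots<i_k$ consist of $i_1=2$ and the indices
$i\ge3$ with $d_{i,i-2}\le0$. Deleting the first row and the last column of
$G$ leaves a block upper triangular matrix. Its diagonal blocks
$B_1,\ldots,B_k$ begin at the positions $(i_t,i_t-1)$ of $G$, and each of
them is admissible. We call them the \emph{blocks} of $G$. If $r=1$ there are
no blocks. Throughout, we write
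\[
s=\det G,\qquad u_t=\det B_t,\qquad u=u_1\cdots u_k,\qquad R=S/(s).
\]
The variable $x_{d_{1r}}$ occurs only in $g_{1r}$, so
\begin{equation}\label{top}
s=\pm\,x_{d_{1r}}u+v,\qquad u,v\in S':=K[x_l:l\ne d_{1r}].
\end{equation}

By \eqref{entry} and \eqref{kk}, for a connected shape the matrix
$G_{\lambda/\mu}$ is admissible over $\Z[h_1,\ldots,h_n]$ for large $n$, with
$d_{ij}=b_i-a_j$, and it has $k$ blocks. Any matrix, and any stable
equivalence, involves only finitely many variables. We may therefore always
work in such a subring of $\Lambda$.

\section{Divisor classes}

Fix an admissible matrix $G$. Put $L=\coker G$, $X=\Spec R$ and $N=\dim S$.
Let $Z_c\subset\Spec S$ be the closed set where $G$ has corank at least $c$.
All our schemes are of finite type over a field or over $\Z$, so the usual
formulas for codimension and for the dimension of fibres apply. We also use
the bound of Eagon and Northcott \cite[Theorem 2.1]{BV}: each minimal prime
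of the ideal of $t\times t$ minors of a $p\times q$ matrix has height at most
$(p-t+1)(q-t+1)$.

Let $Y\subset\mathbb P^{r-1}_S$ be the subscheme defined by $wG=0$, where
$w=(w_1,\ldots,w_r)$. The projection $\pi\colon Y\to\Spec S$ has image $X$,
and its fibre over a point of corank $c$ is $\mathbb P^{c-1}$. Near a point
of corank one, $G$ is equivalent to $I_{r-1}\oplus(s)$. Hence $\pi$ is an
isomorphism over $X\setminus Z_2$. There $L$ is an invertible sheaf, and it
corresponds to $\mathcal O(1)$, with the $i$-th generator of $L$
corresponding to $w_i$. Let $Y_i\subset Y$ be the locally closed subscheme
given by $w_1=\cdots=w_{i-1}=0$ and $w_i\ne0$.

The last assertion below includes the known irreducibility of connected skew
Schur functions \cite{RSW}.

\begin{lemm}\label{strata}
Each $Y_i$ is an affine space over $K$. We have $\dim Y_1=N-1$ and
$\dim Y_{i_t}=N-2$, while the other $Y_i$ have dimension at most $N-3$.
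Moreover, $Y$ is irreducible, $\dim Z_2\le N-3$, and $s$ is a prime element
of $S$.
\end{lemm}

\proof On $Y_i$ put $w_i=1$. If $d_{ij}\le0$, the $j$-th equation is trivial.
If $d_{ij}>0$, it expresses $x_{d_{ij}}$ as a polynomial in
$w_{i+1},\ldots,w_r$ and the $x_l$ with $l<d_{ij}$. The indices $d_{ij}$ in a
row are distinct, so $Y_i$ is an affine space of dimension
$N+r-i-\varepsilon_i$, where $\varepsilon_i=\#\{j:d_{ij}>0\}$. Now
$\varepsilon_1=r$, and $\varepsilon_i\ge r-i+2$ for $i\ge2$, with equality
exactly when $i$ is one of the $i_t$. This gives the dimensions.

Since $Y$ is defined by $r$ equations, each of its components has dimension
at least $N-1$. Hence $Y$ is the closure of $Y_1$. It follows that $X$ is
irreducible and $s\ne0$, so $s$ is a unit times a power of a prime. The same
argument for the blocks gives $u\ne0$. By \eqref{top}, $s$ has degree one in
some variable, so $s$ is prime, and it does not divide $u$. Thus $Z_2\ne X$,
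and $\pi^{-1}(Z_2)$ has dimension at most $N-2$. The fibres over $Z_2$ have
positive dimension, so $\dim Z_2\le N-3$. \qed

By \eqref{top} and Lemma \ref{strata} applied to the blocks,
\begin{equation}\label{ufd}
R[1/u]\cong S'[1/u]\ \text{is factorial, with units }
c\,u_1^{j_1}\cdots u_k^{j_k}\quad(c\in K^\times,\ j_t\in\Z).
\end{equation}

Suppose that $R$ is normal. We recall some standard facts; see
\cite{BH,Fos}. A reflexive $R$-module $L'$ of rank one is determined up to
isomorphism by its class $\cl(L')$ in the divisor class group $\Cl(R)$. We
take $\cl(L')$ to be the class of the divisor of zeros of a nonzero element
of $L'$. We write $[\fp]$ for the class of a prime divisor $\fp$, so the
ideal $\fp$ has $\cl(\fp)=-[\fp]$.

Let $M$ be a determinantal representation of $s$. Its cokernel is killed by
$s$ and has length one over $S_{(s)}$, so it is an $R$-module of rank one. It
has projective dimension one over $S$. By the Auslander-Buchsbaum formula it
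is \emph{maximal Cohen-Macaulay}, meaning that its depth at every prime of
$R$ equals the height of that prime. In particular it is reflexive. We write
$\cl(M)=\cl(\coker M)$. By Lemma \ref{fitting}, $\cl(M)$ determines the
stable equivalence class of $M$. The matrix $(s)$ has class $0$. Since
\[
\coker M^\top\cong{\rm Ext}^1_S(\coker M,S)\cong\Hom_R(\coker M,R),
\]
we have $\cl(M^\top)=-\cl(M)$.

\begin{lemm}\label{class}
Suppose that $G$ has exactly one block.
\begin{itemize}
\item[(a)] The locus where the last $r-1$ rows of $G$ are dependent is
$V(\fp)$, and the locus where the first $r-1$ columns are dependent is
$V(\fq)$, for primes $\fp,\fq$ of height two in $S$. Both contain $s$ and
$u$.
\item[(b)] The ring $R$ is normal, and $\Cl(R)$ is generated by
$\cl(G)=[\fp]=-[\fq]$.
\item[(c)] If $\fp\ne\fq$, then every rational function on $X$ whose divisor
is a multiple of $\fp$ lies in $K^\times$. In particular $\Cl(R)\cong\Z$.
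\end{itemize}
\end{lemm}

\proof (a) The first locus is $\pi(Y\setminus Y_1)$. It contains the points
where all $x_l$ vanish, and its components have dimension at least $N-2$ by
the Eagon-Northcott bound. As $\dim Y_2=N-2$ and $\dim Y_i\le N-3$ for
$i\ge3$, it is the closure of $\pi(Y_2)$ and has dimension $N-2$. Both $s$
and $u$ vanish on it. The reflection of $G$ in its antidiagonal is admissible
with one block, and this gives the statement for $\fq$.

(b) We have $\fp\notin Z_2$, since $\dim Z_2\le N-3$. So $R_\fp$ is the local
ring of $Y$ at the generic point of $Y_2$. Its quotient by $w_1/w_2$ is the
function field of $Y_2$. Hence $R_\fp$ is a discrete valuation ring with
uniformizer $w_1/w_2$. All other primes of height one in $R$ lie in
\[
X'=X\setminus(Z_2\cup V(\fp))\cong Y_1\setminus\pi^{-1}(Z_2),
\]
which is an open subset of an affine space over $K$. Thus the hypersurface
ring $R$ is regular in codimension one, and so it is normal. As
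$\Cl(X')=0$, the class $[\fp]$ generates $\Cl(R)$. The first generator of $L$
corresponds to $w_1$, whose divisor is $\fp$. So $\cl(G)=[\fp]$. By
reflection, $\cl(G^\top)=[\fq]$.

(c) Such a function is a unit of $R[1/u]$, so it equals $cu^j$ by
\eqref{ufd}. It has order zero along $\fq$, while $u\in\fq$. Hence $j=0$.
\qed

\begin{theo}\label{oneblock}
Let $G$ be admissible with at most one block. Then every determinantal
representation of $s=\det G$ is stably equivalent to $(s)$, $G$ or $G^\top$.
If there is one block, then neither $G$ nor $G^\top$ is stably equivalent to
$(s)$, and $G\sim G^\top$ if and only if $\fp=\fq$.
\end{theo}

\proof If $r=1$, then $R$ is factorial by \eqref{ufd}, and there is only one
class. Let $r\ge2$. Setting all $x_l=0$ turns $G$ into a matrix of corank $r$
and $(s)$ into one of corank $1$, so $G$ and $G^\top$ are not stably
equivalent to $(s)$. There are two cases.

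(a) $\fp=\fq$. By Lemma \ref{class}, $\Cl(R)=\{0,\cl(G)\}$ and
$\cl(G^\top)=\cl(G)$. This proves the assertions.

(b) $\fp\ne\fq$. Now $\cl(G)$ has infinite order, so $G\not\sim G^\top$.
Since transposition changes the sign of the class, it suffices to show that
no determinantal representation has class $m\cl(G)$ with $m\ge2$.

We first claim that $\dim\pi^{-1}(Z_2)\le N-3$. Otherwise $\pi^{-1}(Z_2)$ has
a component $E$ of dimension $N-2$. It is not the closure of $Y_2$, because
$\fp\notin Z_2$. Hence it meets $Y_1$, and $E\cap Y_1$ is the zero set of a
prime element $f$ of the coordinate ring of $Y_1$. This $f$ is a unit on
$X'$, so its divisor on $X$ is a multiple of $\fp$. Lemma \ref{class}(c)
gives $f\in K^\times$, a contradiction.

Counting the dimensions of fibres, we get $\dim Z_2\le N-4$ and
$\dim Z_3\le N-5$. The set $Z_2$ is nonempty; let $\fm$ be the generic point
of one of its components. By the Eagon-Northcott bound, $\fm$ has height
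exactly four in $S$, and hence $\fm\notin Z_3$. Over the regular local ring
$A=S_\fm$, the matrix $G$ is therefore equivalent to
\[
I_{r-2}\oplus\begin{pmatrix}\xi_1&\eta_1\\ \xi_2&\eta_2\end{pmatrix},
\]
where $\xi_1,\xi_2,\eta_1,\eta_2$ generate an $\fm$-primary ideal and so form
a regular sequence. The symmetric algebra of $L_\fm$ is
\[
A[z_1,z_2]/(\xi_1z_1+\xi_2z_2,\ \eta_1z_1+\eta_2z_2).
\]
The first form is irreducible, since $\xi_1$ and $\xi_2$ are coprime. It does
not divide the second, since $s\ne0$. So the Koszul complex on the two forms
is exact. Its part of degree $m\ge2$ is a minimal free resolution
\[
0\to A^{m-1}\to A^{2m}\to A^{m+1}\to\Sym^m L_\fm\to0,
\]
and $\Sym^mL_\fm$ has depth two. On the punctured spectrum of $R_\fm$, this
module is the $m$-th tensor power of the invertible sheaf $L$. It is
therefore reflexive over $R_\fm$, of class $m\cl(G)$. But $\dim R_\fm=3$, so
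it is not maximal Cohen-Macaulay. Hence it is not the localization of the
cokernel of a determinantal representation. \qed

\section{Determinantal representations for connected shapes}

When there are several blocks, new representations arise by contracting some
of them. Let $r_t$ be the order of $B_t$. For $T\subseteq\{1,\ldots,k\}$, put
\[
S_T=S[\,1/u_t:t\notin T\,],\qquad R_T=S_T/(s).
\]

\begin{lemm}\label{contract}
Let $G$ be admissible. For each $T$ there is a determinantal representation
$G_T$ of $s$ over $S$, of order $1+\sum_{t\in T}r_t$, such that
\begin{itemize}
\item[(a)] its entries have no constant terms;
\item[(b)] $G_T\sim G$ over $S_T$;
\item[(c)] deleting its first row and last column leaves a matrix with
determinant $\prod_{t\in T}u_t$.
\end{itemize}
\end{lemm}

\proof For any $t$ we can write
\[
G=\begin{pmatrix}G_{11}&G_{12}&G_{13}\\0&B_t&G_{23}\\0&0&G_{33}\end{pmatrix},
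\]
where $G_{11}$ has size $(p+1)\times p$ and $G_{33}$ has size $q\times(q+1)$
for some $p,q\ge0$. Define the \emph{contraction} at $B_t$ to be
\begin{equation}\label{contr}
\begin{pmatrix}G_{11}&u_tG_{13}-G_{12}\adj(B_t)G_{23}\\0&G_{33}\end{pmatrix}.
\end{equation}
It is obtained from the Schur complement of $B_t$ by multiplying the first
$p+1$ rows by $u_t$ and dividing the first $p$ columns by $u_t$. So it has
determinant $\pm s$, and it is stably equivalent to $G$ over $S[1/u_t]$.
Deleting its first row and last column leaves a block triangular matrix whose
diagonal blocks are the remaining blocks of $G$. The construction can thus be
repeated. We let $G_T$ be the result of contracting the blocks $B_t$ with
$t\notin T$, in increasing order of $t$. \qed

We can now prove the main theorem.

\begin{theo}\label{main}
For a nonempty connected skew shape $\lambda/\mu$, the following are
equivalent:
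\begin{itemize}
\item[(a)] the diagonals of $\lambda/\mu$ with at least two boxes, if there
are any, are consecutive;
\item[(b)] every square matrix over $\Lambda$ with determinant
$\pm s_{\lambda/\mu}$ is stably equivalent over $\Lambda$ to
$(s_{\lambda/\mu})$, $J_{\lambda/\mu}$ or $J_{\lambda/\mu}^\top$.
\end{itemize}
\end{theo}

\proof Let $G=G_{\lambda/\mu}\sim J_{\lambda/\mu}$. Condition (a) says that
$k\le1$, and then (b) follows from Theorem \ref{oneblock}. Suppose that
$k\ge2$. The corank of the matrix of constant terms is invariant under stable
equivalence. It equals $1$ for $(s_{\lambda/\mu})$, and $r$ for $G$ and
$G^\top$. For $G_{\{1\}}$ it equals $1+r_1$, which lies strictly between $1$
and $r$. So (b) fails. \qed

For a generic matrix, contraction and transposition account for all the
classes.

\begin{lemm}\label{generic}
Let $G$ be generic with $k$ blocks, and let $K=\Z$. Every determinantal
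representation of $s$ is stably equivalent to exactly one of the
$2^{k+1}-1$ matrices $G_\emptyset$, $G_T$ and $G_T^\top$, where $T$ runs over
the nonempty subsets of $\{1,\ldots,k\}$.
\end{lemm}

\proof By Theorem \ref{oneblock} we may assume that $k\ge1$. We proceed in
four steps.

(a) \emph{Localization.} Let $H_T$ be the Schur complement in $G$ of the
submatrix formed by the rows and columns of the blocks $B_t$ with
$t\notin T$. Then $H_T\sim G$ over $S_T$. Let $K_T$ be the subring of $S_T$
generated by the $1/u_t$ with $t\notin T$ and by all variables other than the
entries of $G$ in the rows and columns retained in $H_T$. Each entry of $H_T$
differs from the corresponding entry of $G$ by an element of $K_T$. By block
triangularity, this element is zero unless its row is above, and its column
is to the right of, some eliminated block. Such a position lies in the
support. Hence $S_T$ is the polynomial ring over $K_T$ in the nonzero entries
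of $H_T$, and $H_T$ is generic with blocks $B_t$, $t\in T$.

Lemma \ref{class} applies to $H_{\{t\}}$. Here $\fp\ne\fq$, because the point
$H_{\{t\}}={\rm diag}(1,\ldots,1,0)$ lies in $V(\fp)$ but not in $V(\fq)$. So
$R_{\{t\}}$ is normal, and its class group is infinite cyclic with generator
$\cl(G)$.

(b) \emph{The class group.} Let $t\ne t'$. Over an algebraically closed
field, $u_t$ and $u_{t'}$ are irreducible polynomials in disjoint sets of
variables, so $V(u_t,u_{t'})$ is irreducible of codimension two. It contains
a point where $G$ is the identity matrix, and there $s=1$. So
$V(s,u_t,u_{t'})$ has codimension at least three in every fibre over
$\Spec\Z$. Hence no prime of height one in $R$ contains two of the $u_t$.
Every such prime thus lies in some $\Spec R_{\{t\}}$, and $R$ is normal.

For each $T$, the restriction map
\begin{equation}\label{inj}
\Cl(R_T)\longrightarrow\bigoplus_{t\in T}\Cl(R_{\{t\}})
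\end{equation}
is injective. Indeed, by \eqref{ufd} every class is represented by a divisor
$\sum_{t\in T}\Delta_t$ with $\Delta_t$ supported on $V(u_t)$. If the class
is in the kernel, then on $\Spec R_{\{t\}}$ the divisor $\Delta_t$ is that of
a unit of $R[1/u]$. So $\Delta_t$ is a multiple of the divisor of $u_t$, and
the sum is principal.

(c) \emph{The invariants.} For a determinantal representation $M$, define
$m_t(M)$ by $\cl(M)=m_t(M)\cl(G)$ in $\Cl(R_{\{t\}})$. By \eqref{inj}, these
integers determine the stable equivalence class of $M$. By Theorem
\ref{oneblock} for $H_{\{t\}}$, they lie in $\{-1,0,1\}$. Lemma
\ref{contract}(b) gives $m_t(G_T)=1$ for $t\in T$. For $t\notin T$, Lemma
\ref{contract}(c) gives $G_T\sim(s)$ over $S_{\{t\}}$, so $m_t(G_T)=0$. Thus
the listed matrices realize each vector in $\{0,1\}^k\cup\{0,-1\}^k$ exactly
once.

(d) \emph{Mixed signs do not occur.} Suppose that they do. After transposing
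$M$ if necessary, we have $m_t(M)=1$ and $m_{t'}(M)=-1$ for some $t<t'$. Put
$T=\{t,t'\}$ and write
\[
H_T=\begin{pmatrix}\xi&*&*\\B_t&*&*\\0&B_{t'}&\eta\end{pmatrix},
\]
with a row vector $\xi$ and a column vector $\eta$. Consider the locus where
the columns of $\binom{\xi}{B_t}$ are dependent, and the locus where the rows
of $(B_{t'}\ \eta)$ are dependent. Apply Lemma \ref{class}(a) to the two
generic submatrices of $H_T$ obtained by bordering $B_t$, respectively
$B_{t'}$, with the first row and the last column. It shows that these loci
are irreducible of codimension two, both in $\Spec S_T$ and in each fibre
over $\Spec K_T$. They lie in $V(s)$, so they define primes $\fa$ and $\fb$
of height one in $R_T$, with $u_t\in\fa$ and $u_{t'}\in\fb$.

Taking the Schur complement of $B_{t'}$ in $H_T$ gives $H_{\{t\}}$ and leaves
$\xi$ and $B_t$ unchanged. So $\fa$ restricts to the prime $\fq$ of
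$H_{\{t\}}$. Similarly, $\fb$ restricts to the prime $\fp$ of $H_{\{t'\}}$.
The module $\fa\cap\fb$, whose class is $-[\fa]-[\fb]$, thus has invariants
$(m_t,m_{t'})=(1,-1)$. By \eqref{inj} it is isomorphic to
$R_T\otimes\coker M$, so it is maximal Cohen-Macaulay.

The two loci meet, and they are defined in disjoint sets of variables. Their
intersection therefore has codimension at least four in $\Spec S_T$. Let $A$
be the localization of $R_T$ at a minimal prime of $\fa+\fb$. It is
Cohen-Macaulay of dimension at least three. In the exact sequence
\[
0\to A/(\fa\cap\fb)A\to A/\fa A\oplus A/\fb A\to A/(\fa+\fb)A\to0,
\]
the middle term has positive depth and the last term is nonzero of finite
length. By the depth lemma, the first term has depth one. Hence
$(\fa\cap\fb)A$ has depth two, which is a contradiction. \qed

Macdonald's ninth variation \cite{Mac9} of $s_{\lambda/\mu}$ is the
determinant $\tilde s_{\lambda/\mu}$ of
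\[
\tilde J_{\lambda/\mu}=
\left(h_{\lambda_i-\mu_j-i+j,\ \mu_j-j+1}\right)_{i,j=1}^{\ell(\lambda)}.
\]
Here the $h_{m,c}$ with $m\ge1$ and $c\in\Z$ are independent indeterminates
generating a polynomial ring $\tilde\Lambda$ over $\Z$, while $h_{0,c}=1$ and
$h_{m,c}=0$ for $m<0$.

\begin{theo}\label{ninth}
Let $\lambda/\mu$ be a nonempty connected skew shape with $k$ maximal runs of
consecutive diagonals having at least two boxes each.
\begin{itemize}
\item[(a)] The determinantal representations of $\tilde s_{\lambda/\mu}$ over
$\tilde\Lambda$ form exactly $2^{k+1}-1$ stable equivalence classes.
\item[(b)] The same holds for $s_{\lambda/\mu}$ over $\Lambda$, provided that
the positive differences $b_i-a_j$ are pairwise distinct.
\end{itemize}
In both cases the classes are represented by the contractions $G_T$ of the
reduced Jacobi-Trudi matrix and by their transposes.
\end{theo}

\proof (a) Reduce $\tilde J_{\lambda/\mu}$ as in Section 2. For $b_i>a_j$,
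the $(i,j)$ entry of the Schur complement is $h_{b_i-a_j,\,a_j+1}$ plus a
polynomial in indeterminates from the rows and columns labelled by $C$. The
other entries are zero. So the nonzero entries are part of a system of free
generators of $\tilde\Lambda$, and Lemma \ref{generic} applies.

(b) By \eqref{entry}, replacing each $h_{b_i-a_j}$ with $b_i>a_j$ by $g_{ij}$
is a triangular change of generators of $\Lambda$. Again Lemma \ref{generic}
applies. \qed

\noindent{\bf Remark.} For every connected shape, it follows that a
representation of $\tilde s_{\lambda/\mu}$ whose matrix of constant terms has
corank $r$ is stably equivalent to $\tilde J_{\lambda/\mu}$ or to its
transpose. Over $\Lambda$, when $k\ge2$ and some positive differences
$b_i-a_j$ coincide, Theorem \ref{main} shows that additional classes exist,
but we do not determine their number.

\medskip
For example, the shape $(8,5,2)/(1)$ has $k=2$ and distinct positive
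differences, so there are seven classes over $\Lambda$. They are represented
by $(s_{(8,5,2)/(1)})$, by the three matrices
\[
\begin{pmatrix}h_7&h_9&h_{10}\\h_3&h_5&h_6\\0&h_1&h_2\end{pmatrix},\quad
\begin{pmatrix}h_7&h_1h_{10}-h_2h_9\\h_3&h_1h_6-h_2h_5\end{pmatrix},\quad
\begin{pmatrix}h_3h_9-h_5h_7&h_3h_{10}-h_6h_7\\h_1&h_2\end{pmatrix},
\]
and by the transposes of these three.

\section{Jacobi-Trudi matrices of straight shapes}

Let $\lambda=(\alpha_1,\ldots,\alpha_r\,|\,\beta_1,\ldots,\beta_r)$ in
Frobenius notation. For $p\in\Z$ and $q\ge0$ put
\[
\gamma(p,q)=\sum_{m=0}^q(-1)^me_mh_{p+q+1-m}.
\]
This equals $(-1)^qs_{(p|q)}$ if $p\ge0$, and $\delta_{p+q+1,0}$ if $p<0$; see
\cite[I.3, Example 9]{Mac}. Let $\Gamma=(\gamma(\alpha_i,\beta_j))_{i,j=1}^r$,
which is Giambelli's matrix up to the signs of its columns. We need the
special case
\begin{equation}\label{giam}
J_\lambda\sim\Gamma,\qquad D_\lambda\sim\Gamma^\top
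\end{equation}
of the results of \cite{CY}. To see it directly, multiply $J_\lambda$ on the
right by the unitriangular matrix $((-1)^{j-i}e_{j-i})$. The product is
$(\gamma(\lambda_i-i,j-1))$. Its rows with $i>r$ are unit vectors, and
removing them with their columns leaves $\Gamma$, up to the order of the
columns. The second equivalence follows by applying the involution $\omega$
to the first one for $\lambda'$.

With its columns reversed, $\Gamma$ is admissible and has no zero entries.
For $r\ge2$ it therefore has one block. The loci $V(\fp)$ and $V(\fq)$ are
those where the last $r-1$ rows, respectively the last $r-1$ columns, of
$\Gamma$ are dependent. We work in $S=\Z[h_1,\ldots,h_n]$ with $n$ large, and
put $\fn=(h_1,\ldots,h_n)$. For $p\ge0$ we have
\begin{equation}\label{quad}
\gamma(p,q)\equiv h_{p+q+1}-\sum_{m=1}^qh_mh_{p+q+1-m}\pmod{\fn^3}.
\end{equation}

\begin{lemm}\label{necessary}
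If $r\ge2$ and $\Gamma\sim\Gamma^\top$, then $\lambda$ is a rectangle or a
staircase.
\end{lemm}

\proof The modules $L=\coker\Gamma$ and $L'=\coker\Gamma^\top$ are graded,
with generators of degrees $-\alpha_i$ and $-\beta_i$ respectively. Let
$\varphi\colon L\to L'$ be an isomorphism. Since $R$ is normal and $L$ has
rank one, $\Hom_R(L,L')$ is freely generated by $\varphi$. So a nonzero
homogeneous component of $\varphi$ equals $f\varphi$ for some $f\in R$.
Comparing highest and lowest degrees shows that $\varphi$ is homogeneous.

As $L/\fn L\cong L'/\fn L'$, the difference $\alpha_i-\beta_i$ does not
depend on $i$. Put
\[
a=\alpha_r,\quad b=\beta_r,\quad\nu=a+b+1,\quad
\Omega=\{\alpha_i-a\}=\{\beta_i-b\}.
\]
Index rows and columns by $\Omega$, so that $\Gamma_{pq}=\gamma(a+p,b+q)$.
Lifting $\varphi$ to the free modules gives $\Gamma^\top=U\Gamma V$, where
$U_{pp'}$ and $V_{q'q}$ are homogeneous of degrees $p-p'$ and $q-q'$. Indeed,
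the lift $U$ is triangular and invertible modulo $\fn$, hence invertible, and
the lift on the relations is then invertible by comparison of determinants.
The linear terms give $U_{pp}V_{qq}=1$ for all $p,q$, so we may assume that
all diagonal entries of $U$ and $V$ are $1$.

For $p'<p$ and $q'<q$, write $U_{pp'}\equiv-c_{pp'}h_{p-p'}$ and
$V_{q'q}\equiv-c'_{qq'}h_{q-q'}$ modulo $\fn^2$, with integer coefficients.
By \eqref{quad}, the quadratic terms give, for $p>q$,
\begin{equation}\label{key}
\sum_{m=b+q+1}^{b+p}h_mh_{\nu+p+q-m}
=\sum_{p'<p}c_{pp'}h_{p-p'}h_{\nu+p'+q}
+\sum_{q'<q}c'_{qq'}h_{q-q'}h_{\nu+p+q'},
\end{equation}
where $p',q'\in\Omega$. Take $q=0$. Each monomial $h_{b+j}h_{a+1+p-j}$ on the
left must have a factor $h_{\nu+p'}$ with $p'\in\Omega$. Thus
\begin{equation}\label{star}
j-a-1\in\Omega\ \text{ or }\ p-b-j\in\Omega
\qquad(p\in\Omega,\ 1\le j\le p).
\end{equation}
Replacing $\lambda$ by $\lambda'$ if necessary, we assume that $a\ge b$.
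There are three cases.

(a) $a\ge1$. Taking $j=1$ in \eqref{star} gives $p-b-1\in\Omega$ for all
positive $p\in\Omega$. So $\Omega=\{0,b+1,\ldots,(r-1)(b+1)\}$. If $b=0$,
then $\lambda$ is a rectangle. If $b\ge1$, take $p=b+1$ and $j=2$. This gives
$a=1$, hence $b=1$, and $\lambda=(2r,2r-1,\ldots,1)$.

(b) $a=b=0$ and $1\notin\Omega$. Taking $j=2$ gives $p-2\in\Omega$ for all
positive $p\in\Omega$. So $\Omega=\{0,2,\ldots,2r-2\}$, and
$\lambda=(2r-1,2r-2,\ldots,1)$.

(c) $a=b=0$ and $1\in\Omega$. Let $p\in\Omega$ with $p\ge2$. For
$0\le z<p$, put $c_z=c_{pz}$ if $z\in\Omega$, and $c_z=0$ otherwise. The
coefficient of $h_{z+1}h_{p-z}$ in \eqref{key} with $q=0$ gives
\[
c_z+c_{p-1-z}=2\qquad(0\le z\le p-1).
\]
The coefficient of $h_{z+2}h_{p-z}$ in \eqref{key} with $q=1$ gives
\[
c_z+c_{p-2-z}=2\qquad(0\le z\le p-2).
\]
So all the $c_z$ are equal, and they equal $1$. Hence $\Omega$ contains
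$0,1,\ldots,p$. It follows that $\Omega=\{0,\ldots,r-1\}$, and $\lambda$ is a
square. \qed

\begin{theo}\label{straight}
Let $\lambda$ be a nonempty partition. The number of stable equivalence
classes of determinantal representations of $s_\lambda$ over $\Lambda$ is
\begin{itemize}
\item[(a)] one, if $\lambda$ is a hook;
\item[(b)] two, if $\lambda$ is a rectangle or a staircase but not a hook;
\item[(c)] three, represented by $(s_\lambda)$, $J_\lambda$ and $D_\lambda$,
in all other cases.
\end{itemize}
In particular, $J_\lambda\sim D_\lambda$ if and only if $\lambda$ is a hook,
a rectangle or a staircase.
\end{theo}

\proof In view of Theorem \ref{oneblock}, Lemma \ref{necessary} and
\eqref{giam}, it remains to show that $\Gamma\sim\Gamma^\top$ for rectangles
and staircases with $r\ge2$.

For a rectangle, $J_\lambda$ is a Toeplitz matrix, and reversing its rows and
columns gives $J_\lambda^\top$.

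Let $\lambda$ be a staircase. Then $u=\pm s_\kappa$, where
$\kappa=(\alpha_2,\ldots,\alpha_r\,|\,\beta_2,\ldots,\beta_r)$ is again a
staircase. All hook lengths of a staircase are odd. By the
Murnaghan-Nakayama rule, $s_\lambda$ and $s_\kappa$ are therefore polynomials
in the odd power sums. The ideal $(s_\lambda,s_\kappa)$ has height two, so
$\fp$ is one of its minimal primes. Also $\fp\cap\Z=0$, since $V(\fp)$ is the
closure of the image of an affine space over $\Z$. In
$S\otimes\Q=\Q[p_1,\ldots,p_n]$, the minimal primes of this ideal are
extended from $\Q[p_1,p_3,\ldots]$, which $\omega$ fixes pointwise. Hence
$\omega(\fp)=\fp$. On the other hand, $\lambda=\lambda'$, so $\omega$
transposes $\Gamma$ up to the signs of rows and columns. Hence
$\omega(\fp)=\fq$. Thus $\fp=\fq$, and Theorem \ref{oneblock} gives
$\Gamma\sim\Gamma^\top$. \qed

The smallest shapes with three classes are $(3,2)$ and its conjugate. For
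$\lambda=(3,2)$, every square matrix over $\Lambda$ with determinant
$\pm s_\lambda$ is stably equivalent to exactly one of
\[
(h_2h_3-h_1h_4),\qquad
J_\lambda=\begin{pmatrix}h_3&h_4\\h_1&h_2\end{pmatrix},\qquad
D_\lambda=\begin{pmatrix}e_2&e_3&e_4\\e_1&e_2&e_3\\0&1&e_1\end{pmatrix}.
\]

\end{document}
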